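# Optimal constants in the asymptotic supnorm estimate for one-dimensional advection-diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For solutions of $u_t+(b(x,t)u)_x=u_{xx}$ with bounded $b$, Barrionuevo, Oliveira and Zingano estimated the large time supnorm by the large time $L^p$ norm, with constant $(0.826\ldots p)^{1/p}$. We lower this to $(\sqrt e\,p/\pi)^{1/p}=(0.524\ldots p)^{1/p}$. When the positive or the negative part of the initial data is integrable, we identify the optimal constant for every $p$ by a variational formula. It is approached by time-periodic solutions. For $p>1$ it is strictly larger than the steady state value $(p/2)^{1/p}$, and strictly smaller than the value given by the sharp pointwise bounds for fundamental solutions.

## §1. Introduction

We study the large time size of solutions to

$$u_t+(b(x,t)u)_x=u_{xx},\qquad x\in\mathbb R,\ t>0,\tag{1.1a}$$

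$$u(\cdot,0)=u_0\in L^{p_0}(\mathbb R)\cap L^\infty(\mathbb R),\qquad 1\le p_0<\infty,\tag{1.1b}$$

where $b$ is bounded and continuously differentiable. Solutions are classical for $t>0$, are bounded on bounded time intervals, and take their initial values in $L^1_{\rm loc}$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R)$, $q$ for the exponent conjugate to $p$, and $f^\pm=\max\{\pm f,0\}$. Set

$$B(t)=\tfrac12\Big(\sup_x b(x,t)-\inf_x b(x,t)\Big),\qquad \mathcal B=\limsup_{t\to\infty}B(t),\qquad \mathcal U_p=\limsup_{t\to\infty}\|u(\cdot,t)\|_p .$$

Barrionuevo, Oliveira and Zingano [3] proved that, for $p_0\le p<\infty$,

$$\mathcal U_\infty\le C\,\mathcal B^{1/p}\,\mathcal U_p\tag{1.2}$$

with $C=(3\sqrt3\,p/2\pi)^{1/p}$ and the convention $0\cdot\infty=\infty$. They left the least value of $C$ open. Their energy method was later extended to systems and to other equations [6, 13].

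There are two natural candidates for the least value. The first comes from steady states: $u=e^{-|x|}$ with $b=-\operatorname{sgn}x$ shows, after smoothing, that $C\ge(p/2)^{1/p}$.

The second comes from the sharp bounds for transition densities of Qian and Zheng [11], extended to time-dependent drifts by Baños and Krühner [2]. Let $G(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and

$$\Gamma(x,t)=\int_{|x|}^\infty\frac y{2t}\,G(y-t,t)\,dy=G(|x|-t,t)+\frac12\int_{|x|-t}^\infty G(y,t)\,dy.\tag{1.3}$$

This function solves $\Gamma_t=\Gamma_{xx}+|\Gamma_x|$ with a Dirac mass as initial value (cf. [4]). By [2, 11], it is the best pointwise upper bound for the fundamental solutions of (1.1a) with $|b|\le1$. A change of variables and Hölder's inequality then give (1.2) with the constant

$$M(p)=\inf_{t>0}\|\Gamma(\cdot,t)\|_q.\tag{1.4}$$

Both candidates equal $1/2$ when $p=1$, so that case is essentially contained in [2, 11]. We show that both are wrong for every $p>1$.

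To describe the correct value, let $\mathcal T$ be the set of functions $\psi$ on $\mathbb R\times(0,\infty)$ with the following properties:

* $\psi$ is locally Lipschitz, $C^2$ in $x$, bounded below, and zero for all large $t$;
* for each $\tau>0$, the functions $\psi,\psi_x,\psi_{xx},\psi_t$ are $O(e^{-|x|})$ uniformly in $t\ge\tau$;
* as $t\to0$, $\int|\psi|\,dx$ stays bounded, $\int\psi\,dx\to1$, and $\int_{|x|>\delta}|\psi|\,dx\to0$ for each $\delta>0$.

Define

$$\mathcal E_p(\psi)=\int_0^\infty\big\|(\psi_{xx}+|\psi_x|-\psi_t)^+\big\|_q\,dt,\qquad K(p)=\inf_{\psi\in\mathcal T}\mathcal E_p(\psi),\qquad K^*(p)=\inf_{0\le\psi\in\mathcal T}\mathcal E_p(\psi).\tag{1.5}$$

**Main Theorem.** *Let $p_0\le p<\infty$.*

*(i) If $u_0^+$ or $u_0^-$ is integrable (in particular, if $p_0=1$ or $u_0\ge0$), then*

$$\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty\le K(p)\,\mathcal B^{1/p}\,\limsup_{t\to\infty}\|u(\cdot,t)\|_p.\tag{1.6}$$

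*The constant $K(p)$ is optimal, even among positive integrable solutions for which $u$ and $b$ are smooth and periodic in time.*

*(ii) Every solution of (1.1) satisfies (1.2) with $C=K^*(p)$.*

*(iii) We have $K(1)=K^*(1)=1/2$ and, for $1<p<\infty$,*

$$\Big(\frac p2\Big)^{1/p}<K(p)\le K^*(p)<M(p)\le\Big(\frac{\sqrt e}{\pi}\,p\Big)^{1/p}.\tag{1.7}$$

*Moreover, $\inf_{p\ge p_1}K(p)^p/p>1/2$ for each $p_1>1$.*

We have no closed form for $K(p)$ when $p>1$, but the two ends of (1.7) differ by a factor less than $1.05^{1/p}$. For $p=2$, evaluating (1.4) at $t=0.32$ gives $1<K(2)\le K^*(2)<1.017$, while the constant of [3] is $1.286\ldots$ We also prove a version of (1.2) that uses only local $L^1$ norms and has an explicit optimal constant (Theorem 3.5).

We treat the density $u$ and the flux $bu$ as independent unknowns, as in [5], and use convex duality in the spirit of [7]. Duality produces an extremal solution defined for negative times. To prove optimality, we close up a long piece of this solution into a periodic one without increasing its maximal $L^p$ norm.

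## §2. A priori estimates

In this section we derive the basic inequality and the upper bounds in (1.7). By a *subsolution pair* on a time interval we mean a continuous function $w\ge0$, bounded on compact time intervals, and a measurable function $J$, such that

$$|J|\le w,\qquad \nu:=w_{xx}-w_t-J_x\ge0$$

in the sense of distributions. Thus $\nu$ is a measure. If $\nu=0$ we speak of a *solution pair*. Both notions are preserved by sums and by mollification. All mollifiers are nonnegative and compactly supported.

**Theorem 2.1.** *Let $\psi\in\mathcal T$ vanish for $t\ge T-1$, and let $(w,J)$ be a subsolution pair on $[t_0-T,t_0]$. Then*

$$\|w(\cdot,t_0)\|_\infty\le\mathcal E_p(\psi)\sup_{t_0-T\le t\le t_0}\|w(\cdot,t)\|_p+(\sup\psi^-)\;\nu\big(\mathbb R\times(t_0-T,t_0)\big),\tag{2.1}$$

*where the last term is omitted if $\psi\ge0$.*

**Proof.** By translation it suffices to bound $w(0,0)$, with $t_0=0$. For a mollified pair and small $\tau>0$, integration by parts gives

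$$\int w(y,-\tau)\psi(y,\tau)\,dy=\int_\tau^{T-1}\!\!\int\big[w(\psi_{xx}-\psi_t)+J\psi_x-\nu\psi\big]\,dy\,ds,\tag{2.2}$$

where $w,J,\nu$ are evaluated at $(y,-s)$ and $\psi$ at $(y,s)$. The integrand is at most $w(\psi_{xx}+|\psi_x|-\psi_t)^++\nu\psi^-$. By Hölder's inequality, (2.2) is bounded by the right side of (2.1) for the original pair. Remove the mollification and then let $\tau\to0$. The left side tends to $w(0,0)$. $\square$

The next result brings solutions of (1.1) into this setting. Let $\beta(t)=\frac12(\sup_xb+\inf_xb)$ and $\xi(t)=\int_0^t\beta$.

**Theorem 2.2.** *Let $u$ solve (1.1) and let $A>\mathcal B$. Then*

$$w(x,t)=\big|u\big(x/A+\xi(t/A^2),\,t/A^2\big)\big|\tag{2.3}$$

*belongs to a subsolution pair on some interval $[t_1,\infty)$. If $u_0^+$ or $u_0^-$ is integrable, the corresponding measure $\nu$ is finite.*

**Proof.** We use Kato's argument [10]. The function $L=\sqrt{u^2+\delta^2}$ satisfies

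$$L_t+(bL)_x-L_{xx}=\delta^2b_x/L-\delta^2u_x^2/L^3\le\delta|b_x|.$$

Letting $\delta\to0$, we find $\nu_0:=|u|_{xx}-|u|_t-(b|u|)_x\ge0$. The Lipschitz change of variables in (2.3) replaces $b$ by $(b-\beta)/A$, whose modulus is at most $1$ at large times. This proves the first claim.

Since $u^\pm=(|u|\pm u)/2$, we have $u^\pm_{xx}-u^\pm_t-(bu^\pm)_x=\nu_0/2$. Testing with $\zeta=\operatorname{sech}(\epsilon x)$ gives

$$\int u^\pm(x,t)\zeta\,dx+\frac12\int_{\mathbb R\times(0,t)}\zeta\,d\nu_0\le\|u_0^\pm\|_1+(\epsilon^2+\epsilon\sup|b|)\int_0^t\!\!\int u^\pm\zeta\,dx\,ds.$$

Apply Gronwall's lemma, then let $\epsilon\to0$ and $t\to\infty$. The total mass of $\nu_0$ is at most $2\|u_0^\pm\|_1$ for either sign, which proves the second claim. $\square$

We now estimate the constants. Take $\psi=\eta(t)\Gamma$, where $\eta=1$ up to time $T$, decreases linearly to $0$ on $[T,T+s]$, and vanishes afterwards. Then $\mathcal E_p(\psi)=s^{-1}\int_T^{T+s}\|\Gamma(\cdot,t)\|_q\,dt$. Also, $\|\Gamma(\cdot,t)\|_\infty=\Gamma(0,t)\to1/2$ as $t\to\infty$. Hence

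$$K(p)\le K^*(p)\le M(p),\qquad M(1)\le1/2.\tag{2.4}$$

To bound $M(p)$ we differentiate with respect to the exponent, a device due to Gross [9]. We use Stam's inequality [12]: a positive $C^1$ probability density $\rho$ on $\mathbb R$ with finite variance satisfies

$$\int\rho\log\rho\le\frac12\log\frac{\mathcal I}{2\pi e},\qquad \mathcal I=\int\frac{\rho_x^2}{\rho}.\tag{2.5}$$

**Theorem 2.3.** *For $1<p<\infty$, the infimum in (1.4) is attained, and $M(p)^p\le\sqrt e\,p/\pi$.*

**Proof.** *Step 1. For fixed $t$, the function $\sigma=-\Gamma_x/\Gamma$ is convex on $x>0$.* By (1.3),

$$\frac x\sigma=2t+t\int_0^\infty e^{-(z^2+2z(x-t))/4t}\,dz,$$

which has negative derivative in $x$. Hence $d:=\sigma'/\sigma>1/x$, and $\sigma$ is increasing. Logarithmic differentiation of $\sigma=xG(x-t,t)/(2t\Gamma)$ gives

$$d=\sigma+\frac1x-\frac{x-t}{2t}.$$

Put $Q=\sigma''/\sigma=d'+d^2$. Then $Q\ge-x^{-2}-(2t)^{-1}$, and

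$$Q'=(\sigma+2d)Q+2(x^{-3}-d^3)<(\sigma+2d)Q.$$

If $Q(x_0)<0$, then $Q$ stays negative and $Q'\le\sigma(x_0)Q$ for $x\ge x_0$. Thus $Q\to-\infty$, contrary to the lower bound. So $Q\ge0$.

*Step 2. The density $\rho=\Gamma^q/\int\Gamma^q\,dx$ satisfies*

$$\mathcal I\ge2\pi\rho(0)^2.\tag{2.6}$$

Write $\rho=\rho(0)e^{-V}$ on $x\ge0$. Then $V(0)=V'(0)=0$, and $V'=q\sigma$ is convex. Therefore $V'^2=2\int_0^xV'V''\le2VV''$. This says that the increasing function $z=\sqrt{2V}$ is convex, so $m=dx/dz$ is nonincreasing in $z$.

Let $\langle\cdot\rangle$ denote the mean with respect to $\sqrt{2/\pi}\,e^{-z^2/2}dz$ on $z>0$. Changing variables,

$$1=\sqrt{2\pi}\,\rho(0)\langle m\rangle,\qquad \mathcal I=\sqrt{2\pi}\,\rho(0)\langle z^2/m\rangle.$$

Chebyshev's inequality for two nondecreasing functions and Jensen's inequality give $\langle z^2/m\rangle\ge\langle z^2\rangle\langle1/m\rangle\ge1/\langle m\rangle$. This proves (2.6).

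*Step 3.* Put $\theta=1/p$ and $F(\theta,t)=\log\|\Gamma(\cdot,t)\|_q$. By (1.3), $\|\Gamma(\cdot,t)\|_q\ge\|G(\cdot,t)\|_q$, and $\Gamma\ge1/4$ for $|x|\le t$. So $F\to\infty$ as $t\to0$ or $t\to\infty$, locally uniformly in $\theta\in(0,1)$. Consequently $\mu(\theta)=\min_tF(\theta,t)=\log M(p)$ exists and is continuous.

At a minimizing time,

$$0=\frac d{dt}\int\Gamma^q\,dx=-q(q-1)\int\Gamma^{q-2}\Gamma_x^2\,dx+2\Gamma(0,t)^q,$$

that is, $\mathcal I=2p\rho(0)$. With (2.6) this gives $\mathcal I\le2p^2/\pi$. By (2.5), the upper right Dini derivative of $\mu$ satisfies

$$D^+\mu(\theta)\le F_\theta=\int\rho\log\rho\le\log\frac1{\pi\sqrt e\,\theta}.$$

Finally, $\limsup_{\theta\to0}\mu(\theta)\le\inf_t\log\|\Gamma(\cdot,t)\|_1\le0$. Integration yields $\mu(\theta)\le\theta\log\big(\sqrt e/(\pi\theta)\big)$, as claimed. $\square$

The constant $M(p)$ uses the $L^p$ norm at a single earlier time. Using it on a short interval of times already does better.

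**Theorem 2.4.** *For $1<p<\infty$, we have $K^*(p)<M(p)$.*

**Proof.** Let $T$ minimize $N(t)=\int\Gamma^q\,dx$, and put $\gamma=\Gamma(\cdot,T)$. Take an even function $\chi\in C_c^\infty(-1,1)$, nonincreasing on $x>0$, with $\|\chi\|_2\le1$. Define $\psi=\Gamma$ for $t\le T$, $\psi=0$ for $t\ge T+s$, and

$$\psi=(1-\tau)(\Gamma-s\tau\chi)\qquad\text{at }t=T+s\tau,\quad0\le\tau\le1.$$

On $[-1,1]\times[T,T+1]$ we have $|\Gamma_x|\ge c|x|$ and $|\chi'|\le C|x|$ for some $c,C>0$. So $s|\chi'|\le|\Gamma_x|$ there for small $s$. It follows that $0\le\psi\in\mathcal T$ and that, for $0<\tau<1$,

$$s(\psi_{xx}+|\psi_x|-\psi_t)=\Gamma+s(1-2\tau)\chi-s^2\tau(1-\tau)(\chi''+|\chi'|)=:f_\tau,$$

which is positive for small $s$. By Jensen's inequality, $\mathcal E_p(\psi)^q\le\int_0^1\!\int f_\tau^q\,dx\,d\tau$. Since $N'(T)=0$ and $\int_0^1(1-2\tau)\,d\tau=0$, Taylor expansion in $s$ gives

$$\mathcal E_p(\psi)^q\le M(p)^q+\frac{s^2}6\Big\{N''(T)+q(q-1)\!\int\!\gamma^{q-2}\big(\chi^2-\Gamma_t(\cdot,T)\chi\big)-q\!\int\!(\gamma^{q-1})''\chi-q\!\int\!\gamma^{q-1}|\chi'|\Big\}+O(s^3).$$

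The first three terms in braces are bounded independently of $\chi$. The last integral is at least $2\gamma(1)^{q-1}\chi(0)$, and $\chi(0)$ can be arbitrarily large. Fix $\chi$ so that the expression in braces is negative, and then take $s$ small. $\square$

## §3. Large time estimates

We first prove the estimates in the Main Theorem, and then show that (1.6) cannot be improved.

**Theorem 3.1.** *Every solution of (1.1) satisfies (1.2) with $C=K^*(p)$. If $u_0^+$ or $u_0^-$ is integrable, then (1.6) holds.*

**Proof.** We may assume $\mathcal U_p<\infty$. Let $A>\mathcal B$. The function (2.3) satisfies

$$\limsup_{t\to\infty}\|w(\cdot,t)\|_p=A^{1/p}\mathcal U_p,\qquad\limsup_{t\to\infty}\|w(\cdot,t)\|_\infty=\mathcal U_\infty.$$

Let $t_0\to\infty$ in (2.1). The last term is absent if $\psi\ge0$, and it tends to zero for every $\psi\in\mathcal T$ if $\nu$ is finite. In either case $\mathcal U_\infty\le\mathcal E_p(\psi)A^{1/p}\mathcal U_p$. Take the infimum over the relevant $\psi$ and let $A\downarrow\mathcal B$. $\square$

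**Theorem 3.2.** *For $1<p<\infty$ there is a bounded solution pair $(u,J)$ on $(-\infty,0]$ with*

$$u(0,0)=K(p),\qquad\|u(\cdot,t)\|_p\le1\quad\text{for all }t\le0.$$

**Proof.** Let $X=L^1((0,\infty);L^q(\mathbb R))$, whose dual is $L^\infty((0,\infty);L^p(\mathbb R))$. The functional $P(f,g)=\|(f+|g|)^+\|_X$ is sublinear and continuous on $X\times X$.

Let $\mathcal V$ be the vector space of functions $\psi=\zeta G$ on $t>0$, where $\zeta\in C_c^\infty(\mathbb R^2)$ is constant near the origin. Put $\ell(\psi)=\zeta(0,0)$. The function $\psi_{xx}-\psi_t$ is bounded and has bounded support. Also $\psi_x\in X$, because $\|G_x(\cdot,t)\|_q=Ct^{-1/2-1/(2p)}$ and $p>1$. So $\psi\mapsto(\psi_{xx}-\psi_t,\psi_x)$ maps $\mathcal V$ injectively into $X\times X$. Moreover,

$$K(p)\,\ell(\psi)\le P(\psi_{xx}-\psi_t,\psi_x).$$

This is trivial if $\ell(\psi)\le0$, and otherwise it holds because $\psi/\ell(\psi)\in\mathcal T$.

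By the Hahn–Banach theorem there are $u,J\in L^\infty((-\infty,0);L^p)$ such that

$$\iint(uf+Jg)\le P(f,g),\qquad\iint\big[u(\psi_{xx}-\psi_t)+J\psi_x\big]=K(p)\,\ell(\psi)\tag{3.1}$$

for all $f,g\in X$ and $\psi\in\mathcal V$. Here $u,J$ are evaluated at $(x,-t)$. Taking $g=0$ shows that $u\ge0$ and that $\|u(\cdot,t)\|_p\le1$ for almost every $t$. Taking $f=-|g|$ shows that $|J|\le u$. Taking $\psi\in C_c^\infty(\mathbb R\times(0,\infty))$ shows that $u_t+J_x=u_{xx}$.

Now fix $\psi\in\mathcal V$ with $\ell(\psi)=1$. For $t\le0$ set

$$\hat u(x,t)=\int_0^\infty\!\!\int\big[u(x+y,t-s)(\psi_{xx}-\psi_t)(y,s)+J(x+y,t-s)\psi_x(y,s)\big]\,dy\,ds.$$

This function is bounded, and it is continuous because translations are continuous in $L^1(\mathbb R;L^q)$. By (3.1), $\hat u(0,0)=K(p)$. Letting $\tau\to0$ in (2.2), with $\nu=0$, shows that $u$ and $\hat u$ have the same mollifications. Hence $u=\hat u$ almost everywhere. We take $\hat u$ as the representative of $u$. Fatou's lemma then gives the $L^p$ bound at every time. $\square$

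Let $K_{\rm per}(p)$ be the least constant in (1.2) for positive solutions with $p_0=1$ such that $u$ and $b$ are smooth and periodic in time. By Theorem 3.1, $K_{\rm per}(p)\le K(p)$.

Suppose that $u,J$ are time-periodic, $u$ is continuous, and, for some positive constants $A,c,C$,

$$0<u\le Ce^{-c|x|},\qquad|J|\le Au,\qquad u_t+J_x=u_{xx}.$$

The mollification $u^\epsilon$ solves (1.1a) with the smooth periodic field $b=J^\epsilon/u^\epsilon$, and $|b|\le A$. Mollification does not increase $\sup_t\|u\|_p$. Letting $\epsilon\to0$, we obtain

$$K_{\rm per}(p)\ge\frac{\sup u}{A^{1/p}\,\sup_t\|u(\cdot,t)\|_p}.\tag{3.2}$$

**Theorem 3.3.** *For $1\le p<\infty$ we have $K_{\rm per}(p)=K(p)$. Also, $K(1)=K^*(1)=1/2$.*

**Proof.** For $p=1$, use (2.4) and (3.2) with $u=e^{-|x|}$, $J=u_x$. Now let $p>1$. The same example shows that $K(p)>0$. Fix $0<\epsilon<K(p)$ and $T>0$.

*Step 1: localization.* Mollify the pair of Theorem 3.2 and translate it in time. Add a small multiple of the steady pair $(\operatorname{sech}x,(\operatorname{sech}x)')$ and normalize. This gives a smooth bounded solution pair on $[0,T]$ with $u>0$ and

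$$\|u(\cdot,t)\|_p\le1,\qquad u(0,T)>K(p)-\epsilon.\tag{3.3}$$

It solves (1.1a) with $b=J/u$, where $|b|\le1$. By Aronson's theory [1], this equation has a fundamental solution with $0\le H(x,t;y)\le Ct^{-1/2}e^{-c(x-y)^2/t}$ for $0<t\le T$, and its bounded solutions are given by $\int H(x,t;y)u(y,0)\,dy$.

Keep $b$ and multiply $u(\cdot,0)$ by a smooth compactly supported cutoff with values in $[0,1]$. This decreases the solution. By dominated convergence, (3.3) persists if the cutoff equals $1$ on a large enough interval. Call the new solution $u$, put $J=bu$, and continue it on $[T,2T]$ by the heat equation, with $J=0$. We now have a solution pair on $[0,2T]$ satisfying (3.3) and $u\le Ce^{-2|x|}$. Its mass is constant and positive.

*Step 2: making the endpoints steady states.* Let $k(x)=\frac12e^{-|x|}$. With convolution in $x$, we have $|k'|\le k$ and $k*u-u=(k'*u)_x$. Put $\lambda(t)=e^{-\epsilon\min\{t,\,2T-t\}}$ and

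$$\tilde u=(1-\lambda)u+\lambda\,k*u,\qquad\tilde J=(1-\lambda)J+\lambda\,k*J-\lambda'\,k'*u.$$

Then $\tilde u_t+\tilde J_x=\tilde u_{xx}$. Since $|\lambda'|=\epsilon\lambda$ almost everywhere, $|\tilde J|\le(1+\epsilon)\tilde u$.

The end values $v_0=k*u(\cdot,0)$ and $v_1=k*u(\cdot,2T)$ have equal mass. They satisfy $|v_i'|\le v_i$ and $ce^{-|x|}\le v_i\le Ce^{-|x|}$.

*Step 3: closing up.* Because the masses agree, $D(x)=\int_{-\infty}^x(v_0-v_1)$ is $O(e^{-|x|})$. At times $t=2T+S\tau$, $0\le\tau\le1$, put

$$\tilde u=(1-\tau)v_1+\tau v_0,\qquad\tilde J=\tilde u_x-D/S.$$

Again $\tilde u_t+\tilde J_x=\tilde u_{xx}$, and $|\tilde J|\le(1+\epsilon)\tilde u$ if $S$ is large.

Extend $\tilde u,\tilde J$ with period $2T+S$. As $\tilde u$ is continuous, the equation holds across the junctions. By Young's convolution inequality and convexity, $\|\tilde u(\cdot,t)\|_p\le1$ for all $t$. Using the value $\tilde u(0,T)$ in (3.2), we get

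$$K_{\rm per}(p)\ge(1+\epsilon)^{-1/p}(1-e^{-\epsilon T})(K(p)-\epsilon).$$

Let $T\to\infty$ and then $\epsilon\to0$. $\square$

It remains to show that the steady state value is too small. We perturb the steady state by a periodic wave that changes its maximum relatively more than its $L^p$ norm.

**Theorem 3.4.** *For each $p_1>1$, we have $\inf_{p\ge p_1}K(p)^p/p>1/2$.*

**Proof.** Let $p\ge p_1$. The constants $C,C_1,\delta,R,\epsilon$ below depend only on $p_1$. Set

$$a=1/p,\qquad c=1-a,\qquad\omega=c^2/4,\qquad r=\tfrac12\big(\sqrt{a^2+4i\omega}-a\big),$$

with the principal square root. Then $r^2+ar=i\omega$ and $\operatorname{Re}r\ge0$. Hence $|r|^2\le|r||r+a|=c^2/4$. Also $|a+2r|\ge c$. On $x\ge0$, the function

$$Z(x)=\frac{e^{rx}-e^{-(a+r)x}}{a+2r}$$

satisfies $Z''+aZ'=i\omega Z$, $Z(0)=0$, $Z'(0)=1$ and $|Z|+|Z'|\le Ce^{cx/2}$. Taking the Laplace transform and using $c^2+ac=c$, we find

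$$\Big|\int_0^\infty e^{-cx}Z'\,dx\Big|=\Big|\frac c{c-i\omega}\Big|=\Big(1+\frac{c^2}{16}\Big)^{-1/2}\le1-2\delta\tag{3.4}$$

for some $\delta>0$.

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $R\ge1$, put $V_1=\chi(x-R)\operatorname{Re}(e^{i\omega t}Z)$. The function $(\partial_x^2+a\partial_x-\partial_t)V_1$ is supported in $R\le x\le R+1$, and its modulus is at most $C_1e^{cR/2}$, with $C_1$ independent of $R$. Let $Y\in C^1$ vanish on $[0,R]$ and solve

$$Y''+aY'=C_1e^{cR/2}\,\mathbf 1_{[R,R+1]}.$$

Then $0\le Y'\le C_1e^{cR/2}$, and $e^{ax}Y'$ is constant for $x\ge R+1$. With $V=V_1+Y$, the function $h=e^{ax}V_x$ is bounded in terms of $R$ and $p_1$, and $h(0,0)=1$. Furthermore,

$$0\le F:=V_{xx}+aV_x-V_t\le2C_1e^{cR/2}\,\mathbf 1_{[R,R+1]}.$$

By (3.4), we can fix $R$ so large that, for all $t$,

$$\int_0^\infty e^{-x}h\,dx=\int_0^\infty e^{-cx}V_x\,dx\le1-2\delta+Ce^{-cR/2}\le1-\delta.\tag{3.5}$$

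Define on the whole line

$$u=e^{-a|x|}\big(1+\epsilon a\,h(|x|,t)\big),\qquad J=a\,\operatorname{sgn}(x)\big(\epsilon F(|x|,t)-u\big).$$

A direct computation gives $u_x-J=\epsilon a\operatorname{sgn}(x)V_t(|x|,t)$. This is continuous at $x=0$, since $V(0,t)=0$, and its $x$-derivative is $u_t$. Hence $u_t+J_x=u_{xx}$. For small $\epsilon$ we have $u\ge\frac12e^{-|x|}$ and $0\le\epsilon F\le2u$, so $|J|\le au$.

Finally, $u(0,0)^p=(1+\epsilon/p)^p\ge1+\epsilon$. On the other hand, for small $\epsilon$, (3.5) gives

$$\|u(\cdot,t)\|_p^p\le2\int_0^\infty e^{-x}e^{\epsilon h}\,dx\le2\big(1+\epsilon(1-\delta)+C\epsilon^2\big)\le2\big(1+\epsilon-\epsilon\delta/2\big).$$

By (3.2) with $A=1/p$,

$$K(p)^p\ge\frac p2\cdot\frac{1+\epsilon}{1+\epsilon-\epsilon\delta/2}.\qquad\square$$

Theorems 2.3, 2.4, 3.1, 3.3 and 3.4 together prove the Main Theorem. If the $L^p$ norm is replaced by a local mass, the steady state does become extremal.

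**Theorem 3.5.** *For every solution of (1.1) and every $R>0$,*

$$\mathcal U_\infty\le\frac{\mathcal B}{2(1-e^{-\mathcal BR})}\;\limsup_{t\to\infty}\;\sup_{y\in\mathbb R}\int_{y-R}^{y+R}|u(x,t)|\,dx,\tag{3.6}$$

*where the coefficient is $1/(2R)$ if $\mathcal B=0$. The coefficient is optimal for all $\mathcal B,R>0$.*

**Proof.** We use the classical device of comparing mass concentrations (cf. [8]). Let $A>\mathcal B$ and $L=AR$, and let $m$ exceed the upper limit on the right of (3.6), which we may assume finite. Let $(w,J)$ be a mollification of the pair in Theorem 2.2. For fixed $y$ and a large $t_2$, the function $U(r,t)=\int_{y-r}^{y+r}w\,dx$ satisfies

$$U_t\le U_{rr}+U_r,\qquad U(0,t)=0,\qquad U(L,t)\le Am\qquad(t\ge t_2).$$

Also $U(r,t_2)\le Nr$, with $N$ independent of $y$ and of the mollification. The maximum principle on $0\le r\le L$ gives

$$U(r,t)\le Am\,\frac{1-e^{-r}}{1-e^{-L}}+Nr\,e^{(L-r)/2-(t-t_2)/4},$$

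since the right side solves $U_t=U_{rr}+U_r$. Divide by $2r$, let $r\to0$, and remove the mollification. Letting $t\to\infty$, we get $\mathcal U_\infty\le Am/(2(1-e^{-AR}))$, and (3.6) follows. Mollifications of the steady state $e^{-\mathcal B|x|}$ show optimality. $\square$

## §4. Concluding remarks

The results above characterize the least constant in (1.2) for every $p$ when $p_0=1$, and for every $p_0$ when one of $u_0^\pm$ is integrable. The following questions remain open.

(*a*) If $p_0>1$ and arbitrary sign-changing data are allowed, the least constant lies in $[K(p),K^*(p)]$. Is it equal to $K(p)$? The measure $\nu$ of Theorem 2.2 is no longer known to be finite in this case.

(*b*) Does $K(p)$ have a closed form for some $p>1$?

(*c*) Is $K(p)^p/p$ increasing in $p$, and what is its limit as $p\to\infty$? By the Main Theorem, all its limit points lie in $(1/2,\sqrt e/\pi]$.

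## References

[1] D. G. Aronson, Non-negative solutions of linear parabolic equations, *Ann. Scuola Norm. Sup. Pisa* 22 (1968), 607–694.

[2] D. Baños and P. Krühner, Optimal bounds for the densities of solutions of SDEs with measurable and path dependent drift coefficients, arXiv:1408.2386.

[3] J. A. Barrionuevo, L. S. Oliveira and P. R. Zingano, General asymptotic supnorm estimates for solutions of one-dimensional advection-diffusion equations in heterogeneous media, I, arXiv:1311.7643.

[4] S. Benachour, B. Roynette and P. Vallois, Solutions fondamentales de $u_t-\frac12u_{xx}=\pm|u_x|$, *Astérisque* 236 (1996), 41–71.

[5] J.-D. Benamou and Y. Brenier, A computational fluid mechanics solution to the Monge–Kantorovich mass transfer problem, *Numer. Math.* 84 (2000), 375–393.

[6] P. Braz e Silva, W. G. Melo and P. R. Zingano, An asymptotic supnorm estimate for solutions of 1-D systems of convection-diffusion equations, *J. Differential Equations* 258 (2015), 2806–2822.

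[7] W. H. Fleming and D. Vermes, Convex duality approach to the optimal control of diffusions, *SIAM J. Control Optim.* 27 (1989), 1136–1155.

[8] A. Alvino, G. Trombetti and P.-L. Lions, Comparison results for elliptic and parabolic equations via Schwarz symmetrization, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 7 (1990), 37–65.

[9] L. Gross, Logarithmic Sobolev inequalities, *Amer. J. Math.* 97 (1975), 1061–1083.

[10] T. Kato, Schrödinger operators with singular potentials, *Israel J. Math.* 13 (1972), 135–148.

[11] Z. Qian and W. Zheng, Sharp bounds for transition probability densities of a class of diffusions, *C. R. Acad. Sci. Paris, Ser. I* 335 (2002), 953–957.

[12] A. J. Stam, Some inequalities satisfied by the quantities of information of Fisher and Shannon, *Information and Control* 2 (1959), 101–112.

[13] P. R. Zingano, Two problems in partial differential equations (in Portuguese), arXiv:1801.04361.
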